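\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\frn{\mathfrak n}
\newcommand\frp{\mathfrak p}
\newcommand\fru{\mathfrak u}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\cX{\mathcal X}
\newcommand\Rr{\mathbb R}
\newcommand\Zz{\mathbb Z}
\newcommand\bs{\mathbf s}
\newcommand\be{\mathbf e}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
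\newtheorem{Exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title{Prehomogeneous ideals for parabolic subgroups\\ of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a parabolic subgroup of $\GL_n(k)$, with $k$ algebraically closed, and let $\frn$ be any ideal of the Lie algebra of $P$ that lies in the Lie algebra of the unipotent radical. We give a combinatorial criterion for $P$ to have a dense orbit in $\frn$, and a formula for the least codimension of a $P$--orbit. Both come from an explicit polyhedral cone, whose lattice points are described by a bracket rule and index a basis of the semi-invariants of $P$ on $\frn$. It follows that the least codimension does not depend on $k$ and can be computed deterministically in polynomial time.

For the quasi-hereditary algebras $\cA_{t,l}$ this determines the least dimension of $\Ext^1(M,M)$ for $\Delta$-good modules $M$ of every $\Delta$-dimension vector. We also prove a saturation theorem for extensions between such modules.
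\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Let $B \subseteq \GL_n(k)$ be the group of upper triangular matrices and $P \supseteq B$ a parabolic subgroup. We write $U$ and $P_u$ for their unipotent radicals, and $\fru$, $\frp$, $\frp_u$ for the Lie algebras of $U$, $P$, $P_u$. Richardson \cite{Ri} proved that $\frp_u$ contains a dense $P$--orbit. Hille and R\"ohrle \cite{HR} showed that this can fail for a smaller ideal $\frn \subseteq \frp_u$ of $\frp$. This raises the problem of deciding for which pairs $(P,\frn)$ a dense orbit exists, see \cite{Hi}. More generally one asks for $\cd(P;\frn)$, the least codimension of a $P$--orbit in $\frn$.

Goodwin and Hille \cite{GH} solved the problem for $P = B$ and $\frn \supseteq [\fru,\fru]$. In this paper we solve it for every parabolic subgroup and every ideal.

To state the result we attach a word to $\frn$. There is a nondecreasing function $h$ with $0 \le h(j) < j$ such that
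$$
\frn = \{x \mid x e_j \in \langle e_1,\dots,e_{h(j)}\rangle \text{ for } j = 1,\dots,n\}.
$$
Fix an integer $r \ge 3$ with $r > j - h(j)$ for all $j$. Let $(i_1,\dots,i_N)$ be the concatenation, for $j = 1,\dots,n$, of the runs
$$
h(j)+r-1,\ h(j)+r-2,\ \dots,\ j+1,\ j,
$$
read modulo $r$, and let $\kappa(j)$ be the last position of the $j$th run. We call $i_p \in \Zz/r$ the \emph{colour} of the position $p$. We write $p^+$ for the next position of that colour, or $p^+=\infty$ if there is none.

Let $a \in \Zz^N$ and $\sigma \in \Zz^n$. Put $\lambda_{\kappa(j)} = \sigma_j - \sigma_{j+1}$, where $\sigma_{n+1} = 0$, and $\lambda_p = 0$ at all other positions. Define
$$
o_p = \lambda_p - a_p + \sum_{p < q < p^+,\ i_q = i_p \pm 1} a_q .
$$
Suppose that all $a_p$ and $o_p$ are nonnegative. At each position $p$ we write $a_p$ closing brackets followed by $o_p$ opening brackets, and we match the brackets of each colour in the usual way. A \emph{reduction} is the following operation. At every position $q$ that has the colour of the first position, lower $a_q$ by the number of unmatched closing brackets at $q$. Then discard the first position and recompute the numbers $o_q$. We call $(a,\sigma)$ \emph{admissible} if:
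\begin{enumerate}
\item[(A1)] all $a_q$ and $o_q$ are nonnegative, initially and after each of $N-1$ successive reductions;
\item[(A2)] initially every opening bracket is matched; and
\item[(A3)] $\sum_{i_p = i} a_p - \sum_{i_p = i-1} a_p = \sum_{j \equiv i} \sigma_j$ for every colour $i$.
\end{enumerate}
See Example \ref{example}. We say that $\sigma$ is a \emph{weight of $P$} if it is constant on the diagonal blocks of $P$. Let $C(P;\frn) \subseteq \Rr^N \times \Rr^n$ be the convex cone spanned by the admissible pairs in which $\sigma$ is a weight of $P$, and put $\wt(a,\sigma) = \sigma$.

\begin{Thm}\label{main}
Let $P \supseteq B$ be a parabolic subgroup of $\GL_n(k)$ and $\frn \subseteq \frp_u$ an ideal of $\frp$. Then:\\
{\em (1)} $P$ has a dense orbit in $\frn$ if and only if, for each weight $\sigma$ of $P$, there is at most one $a$ such that $(a,\sigma)$ is admissible.\\
{\em (2)} The cone $C(P;\frn)$ is rational polyhedral, and
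$$
\cd(P;\frn) = \dim C(P;\frn) - \dim \wt C(P;\frn).
$$
{\em (3)} The number $\cd(P;\frn)$ is independent of $k$. It can be computed by a deterministic algorithm in time polynomial in $n$.
\end{Thm}

The criterion in \cite{GH} is a parity condition. Nothing so simple can be expected in general, because the problem contains the dense orbit problem for all products of partial flag varieties in type $A$ (Remark \ref{flags}).

The argument in \cite{GH} constructs modules with few self-extensions over one of the quasi-hereditary algebras $\cA_{t,l}$ of Br\"ustle and Hille \cite{BH}. We count functions instead. For $\sigma \in \Zz^n$ let
$$
\SI_\sigma = \{F \in k[\frn] \mid F(b^{-1}xb) = b_{11}^{\sigma_1}\cdots b_{nn}^{\sigma_n}F(x) \text{ for all } b \in B,\ x \in \frn\}.
$$
The semi-invariants of every parabolic subgroup that stabilizes $\frn$ occur among these spaces. We deduce Theorem \ref{main} from the following result.

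\begin{Thm}\label{semi}
The space $\SI_\sigma$ has a basis indexed by the $a$ for which $(a,\sigma)$ is admissible. The algebras $k[\frn]^U$ and $k[\frn]^{P_u}$ are finitely generated.
\end{Thm}

For the proof we identify $\SI_\sigma$ with the invariant sections of a line bundle, usually not nef, on an affine Bott--Samelson variety. In coordinates these sections become elements of an upper cluster algebra. We show that they are spanned by a subset of a known basis of that algebra, and we determine the subset.

\medskip

Over a given field, $\cd(P;\frn)$ is the corank of a matrix of linear forms, but this yields neither a formula nor a comparison between characteristics. Algorithms that test for a dense orbit were given by Goodwin \cite{Go} for Borel subgroups and by Lapid \cite{La} for connected solvable groups. Hille \cite{Hi} related the parabolic problem to a fan of tilting modules. When $\frn$ is the whole nilradical of a parabolic subalgebra, Sevostyanova studied the rational $B$--invariants \cite{Se2} and proved that $k[\frn]^U$ is finitely generated \cite{Se1}.

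Several of our tools come from other settings. The passage from nilpotent matrices to lattices is due to Lusztig \cite{Lu}. Related uses of affine Demazure modules and Bott--Samelson varieties appear in \cite{BMP,Ka,Gra}. Sections of nef line bundles on Bott--Samelson varieties are described by generalized Demazure crystals \cite{LLM,Fu}, and our brackets are those of the tensor product rule for crystals. The method of selecting part of a cluster basis by means of optimized seeds is due to Gross, Hacking, Keel and Kontsevich \cite{GHKK}; see \cite{Ma,FO} for applications to flag and Schubert varieties, and \cite{Fr} for cluster structures on Cox rings. The quivers and mutation sequences that we use occur in \cite{BFZ,SW}.

In the last section we describe how $\cd(P;\frn)$ grows when all block sizes are multiplied by the same number. This rests on a saturation theorem (Theorem \ref{saturation}), whose proof is elementary and independent of the rest of the paper.

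\medskip

The paper is organized as follows. Section \ref{prelim} puts the bracket rule into piecewise linear form and collects what we need about seeds. In Section \ref{lattices} we pass from semi-invariants to sections of line bundles, and in Section \ref{coordinates} to polynomials. The basis is constructed in Section \ref{basis}. Theorems \ref{main} and \ref{semi} are proved in Section \ref{codim}, and Section \ref{multiples} treats saturation.

\subsection*{Basic notation and references}
We write $\be_q$ for the standard basis vectors of $\Zz^m$. For colours $i,j$ we put $c_{ij} = 2$ if $i = j$, $c_{ij} = -1$ if $i = j \pm 1$, and $c_{ij} = 0$ otherwise. For a Laurent polynomial $f$ and a variable $X$, the least exponent of $X$ in $f$ is $\ord_X f$.

If the matrix entry $x_{ij}$ is given degree $j - i > 0$, then $\SI_\sigma$ is homogeneous of degree $\sum_j j\sigma_j$. In particular $\SI_\sigma$ is finite dimensional. For background on cluster algebras see \cite{BFZ,Qin}.

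\section{Preliminary results}\label{prelim}

We first illustrate the rule.

\begin{Exmp}\label{example}
Let $n = 6$, $h = (0,1,1,3,3,5)$ and $r = 3$. The word is
$$
2\,1 \mid 0\,2 \mid 0 \mid 2\,1 \mid 2 \mid 1\,0 .
$$
For $\sigma = (-1,0,-1,1,0,1)$ we get $\lambda = (0,-1,0,1,-2,0,1,-1,0,1)$. Both of the following sequences $a$ are admissible:
$$
\begin{array}{ll}
a = (0,0,1,1,0,0,1,1,1,1), & o = (1,1,0,0,1,1,1,0,0,0);\\
a = (0,0,0,0,1,1,1,1,1,1), & o = (0,1,0,2,1,0,1,0,0,0).
\end{array}
$$
In the first case each reduction just discards a position. In the second case the third, fourth and seventh reductions lower $a_5$, $a_8$ and $a_9$ to zero. So $B$ has no dense orbit in $\frn$. This agrees with the case $\underline a = (1,2,2,1)$ of \cite[Thm.\ 1.1]{GH}.
\end{Exmp}

From now on we append to the word $r$ \emph{terminal} positions $N+1,\dots,N+r$, one of each colour, so that every $p \le N$ has a finite successor $p^+$. For $a \in \Rr^{N+r}$ and $\lambda \in \Rr^N$ define the linear forms
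\begin{align*}
\psi_q &= a_q + \sum_{q' > q} c_{i_q i_{q'}} a_{q'} - \sum_{q \le p \le N,\ i_p = i_q} \lambda_p && (q \le N+r),\\
g_p &= \psi_{p^+} - \psi_p = \lambda_p - a_p - a_{p^+} - \sum_{p < q < p^+} c_{i_p i_q} a_q && (p \le N).
\end{align*}
We put $\psi^i = \psi_q$, where $q$ is the first position of colour $i$. A pair $(a,\sigma)$ as in the introduction determines $(a,\lambda)$, with terminal entries zero. In that case $g_p = o_p - a_{p^+}$, and $\psi_q = 0$ for terminal $q$.

\begin{Defn}\label{reduction}
Suppose that $a$ and $\lambda$ are given on the positions $\ge p$. Let $p = p_1 < \dots < p_{s+1}$ be those of colour $i_p$, and put
$$
\nu_0 = 0, \qquad \nu_m = g_{p_m} + \max(\nu_{m-1},0) \quad (1 \le m \le s).
$$
The \emph{reduction} adds $\min(\nu_m,0)$ to $a_{p_{m+1}}$ for $1 \le m \le s$, leaves the other data unchanged, and discards the position $p$. Starting from all positions, we write $\beta_p(a,\lambda)$ for the value of $a_p$ after $p-1$ reductions.
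\end{Defn}

If the terminal entries are zero and all $a_q$ and $o_q$ are nonnegative integers, then $-\min(\nu_m,0)$ is the number of unmatched closing brackets at $p_{m+1}$. So this definition extends the one in the introduction. By induction $\nu_m = \psi_{p_{m+1}} - \psi_{p_1} - \sum_{j<m}\min(\nu_j,0)$, and hence
\begin{equation}\label{partial}
\psi_{p_1} + \sum_{m=1}^s \min(\nu_m,0) = \min(\psi_{p_1},\dots,\psi_{p_{s+1}}).
\end{equation}

\medskip

A \emph{seed} $\bs$ consists of finitely many independent variables over $k$, each mutable or frozen, and a Laurent monomial $Y_X$ for each mutable variable $X$. The matrix $(\ord_W Y_X)$, indexed by the mutable variables, is skew-symmetric and so defines a quiver. We always assume that the $Y_X$ are multiplicatively independent; this \emph{full rank} condition is preserved by mutation. Let $R_\bs$ be the Laurent polynomial ring in all variables of $\bs$. By a monomial of $\bs$ we mean a Laurent monomial.

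Write $Y_X = Y^+/Y^-$ in lowest terms. The \emph{mutation} $\mu = \mu_X$ replaces $X$ by $X' = (Y^+ + Y^-)/X$. It transforms a monomial $v$ with $\ord_X v = \nu$ into a monomial $\mu v$ of the new seed, by the substitution
\begin{equation}\label{mutation}
X^\nu \longmapsto (X')^{-\nu}(Y^+)^{\max(\nu,0)}(Y^-)^{\min(\nu,0)}.
\end{equation}
Thus $\mu v = v(1+Y_X)^{-\nu}$ for $\nu \le 0$, and $\mu v = v(1+Y_X^{-1})^{-\nu}$ for $\nu \ge 0$. The new seed has $Y_{X'} = Y_X^{-1}$, and every other $Y_W$ is replaced by $\mu Y_W$. No variable divides $Y^+ + Y^-$, so for frozen $\zeta$ the valuation $\ord_\zeta$ is the same in all seeds. Comparing coefficients of powers of $X$ shows that the elements
\begin{equation}\label{adjacent}
v(1+Y_X)^{\max(-\ord_X v,\,0)}, \qquad v \text{ a monomial of } \bs,
\end{equation}
form a basis of $R_\bs \cap R_{\mu\bs}$.

An element is \emph{pointed at $v$} in $\bs$ if it is $v$ times a polynomial in the $Y_X$ with constant term $1$. We quote the following theorem of Gross, Hacking, Keel and Kontsevich \cite{GHKK} in the form given in \cite[Thm.\ 1.2.1(2)]{Qin}. It is proved there over $\Zz$, and we reduce the coefficients to $k$.

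\begin{Thm}\label{theta}
Suppose that the quiver of $\bs$ has a green-to-red sequence. Then for each monomial $v$ of $\bs$ there is an element $\vartheta_v \in R_\bs$ that is pointed at $\mu v$ in $\mu\bs$ for every sequence of mutations $\mu$.
\end{Thm}

The next two lemmas are known in characteristic zero, by \cite[\S 1]{BFZ} and \cite[\S 4]{Qin}. We include proofs because we need every characteristic.

\begin{Lemma}\label{upper}
The ring $\cU = R_\bs \cap \bigcap_X R_{\mu_X\bs}$ is unchanged by mutation of $\bs$.
\end{Lemma}

\begin{proof}
Let $\bs' = \mu_X\bs$, let $E = Y^+ + Y^-$ as above, and let $W \ne X$ be mutable. Let $A_\bs \subseteq R_\bs$ be the subring in which $W$ has nonnegative exponents. By \eqref{adjacent},
$$
T_\bs := R_\bs \cap R_{\mu_W\bs} = A_\bs[(1+Y_W)/W].
$$
We have $A_\bs[E^{-1}] = A_{\bs'}[E^{-1}]$. In this ring $\mu Y_W \equiv Y_W$ modulo $W$, by skew-symmetry. Hence $T_\bs[E^{-1}] = T_{\bs'}[E^{-1}]$.

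The ring $T_\bs/(W)$ is a polynomial ring over $A_\bs/(W,1+Y_W)$. Modulo $W$, the element $E$ is a unit or a unit times $1+Y_X$. By full rank $1+Y_X$ and $1+Y_W$ are coprime, so $E$ is not a zero divisor in $T_\bs/(W)$. Since $R_\bs = T_\bs[W^{-1}]$, it follows that $T_\bs = R_\bs \cap T_\bs[E^{-1}]$. The same holds for $\bs'$. So an element of $R_\bs \cap R_{\bs'}$ lies in $T_\bs$ if and only if it lies in $T_{\bs'}$.
\end{proof}

Assume the hypothesis of Theorem \ref{theta}, and let $f \in \cU$. By unitriangularity, in each seed $\mu\bs$ there is a unique formal expansion $f = \sum \alpha_v\vartheta_v$ such that each $\mu v$ with $\alpha_v \ne 0$ is a monomial of $f$ times a product of $Y$'s. A seed is \emph{optimized} for a frozen variable $\zeta$ if $\ord_\zeta Y_X \ge 0$ for all $X$.

\begin{Lemma}\label{expansion}
The coefficients $\alpha_v$ do not depend on the seed. If $\mu\bs$ is optimized for $\zeta$, then $\ord_\zeta\vartheta_v = \ord_\zeta \mu v$, and $\ord_\zeta\vartheta_v \ge \ord_\zeta f$ whenever $\alpha_v \ne 0$.
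\end{Lemma}

\begin{proof}
It suffices to compare a seed $\bs$ with $\bs' = \mu_X\bs$. Choose a $\Zz$-grading of the variables for which $Y_X$ has degree zero and all other $Y_W$ have positive degree. Then $X'$ is homogeneous and $\mu$ preserves degrees. The lowest homogeneous part of $\vartheta_v$ has the form $v\Phi(Y_X) = (\mu v)\Phi'(Y_X^{-1})$, where $\Phi$ and $\Phi'$ are polynomials with constant term $1$. Comparing degrees in $Y_X$ shows that it is the element \eqref{adjacent}.

These elements form a homogeneous basis of $R_\bs \cap R_{\bs'}$. So we can expand $f$ in the $\vartheta_v$ degree by degree, with finitely many terms in each degree. When a homogeneous element is written in the basis \eqref{adjacent}, each $v$ that occurs is one of its monomials times a nonnegative power of $Y_X$. The same is true in $\bs'$, for $\mu v$ and $Y_X^{-1}$. Thus we have obtained the expansion of $f$ in both seeds. The remaining claims are read off in the optimized seed.
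\end{proof}

We need the effect of one particular sequence of mutations.

\begin{Lemma}\label{sweep}
Let $X_1,\dots,X_s$ be mutable variables and $Y_m = Y_{X_m}$. Suppose that $\ord_{X_j}Y_m$ is $1$ for $j = m+1$, is $-1$ for $j = m-1$, and is zero otherwise. Let $\mu$ mutate $X_1,\dots,X_s$ in this order, and write $X'_m$, $Y'_m$ for the results. Let $W$ be a further variable such that $\gamma_m = -\ord_W(Y_1\cdots Y_m) \ge 0$ for all $m$. For a monomial $v$ put $\nu_m = \ord_{X_m}v + \max(\nu_{m-1},0)$. With $\nu_0 = \nu_{s+1} = \gamma_{s+1} = 0$, we have
\begin{align*}
\ord_{X'_m}\mu v &= -\nu_m + \max(\nu_{m+1},0), &
\ord_W \mu v &= \ord_W v + \textstyle\sum_m \gamma_m\min(\nu_m,0),\\
\ord_{X'_j}Y'_m &= \ord_{X_j}Y_m, &
\ord_W Y'_m &= \gamma_m - \gamma_{m+1}.
\end{align*}
\end{Lemma}

\begin{proof}
We suppress all other variables, and all factors whose index is out of range. We claim that just before the $m$th mutation $Y_m$ has become $X'_{m-1}X_{m+1}W^{-\gamma_m}$. This holds for $m = 1$. If it holds for $m$, then by \eqref{mutation} the $m$th mutation is the substitution
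$$
X_m^\nu \longmapsto (X'_m)^{-\nu}(X'_{m-1}X_{m+1})^{\max(\nu,0)}W^{\gamma_m\min(\nu,0)}.
$$
Applying it to $Y_{m+1} = X_m^{-1}X_{m+2}W^{\gamma_m - \gamma_{m+1}}$, which the earlier mutations do not change, proves the claim for $m+1$. These substitutions give the formulas for $\mu v$. Finally, the $m$th mutation inverts $X'_{m-1}X_{m+1}W^{-\gamma_m}$. The next one turns the inverse into $(X'_{m-1})^{-1}X'_{m+1}W^{\gamma_m-\gamma_{m+1}}$, and later ones have no effect.
\end{proof}

\section{Semi-invariants and chains of lattices}\label{lattices}

Let $\cO = k[[\varpi]]$, and let $\cE$ be a vector space over $k((\varpi))$ with basis $\epsilon_1,\dots,\epsilon_r$. Define $\epsilon_m$ for all $m \in \Zz$ by $\varpi\epsilon_m = \epsilon_{m-r}$. Let $\Lambda_m$ be the $\cO$--lattice spanned by the $\epsilon_{m'}$ with $m' \le m$. For a colour $i$ and $A \in \SL_2(k)$, let $\phi_i(A)$ act by $A$ on each pair $(\epsilon_m,\epsilon_{m+1})$ with $m \equiv i$, and fix the remaining $\epsilon_m$. Put
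$$
u(c) = \begin{pmatrix}1&c\\0&1\end{pmatrix}, \qquad
\ell(z) = \begin{pmatrix}1&0\\z&1\end{pmatrix}, \qquad
w(\xi) = \begin{pmatrix}\xi&-1\\1&0\end{pmatrix}.
$$
Let $H$ be the group generated by the diagonal matrices in $\GL_r(k)$ and all $u_i(c) = \phi_i(u(c))$. It stabilizes each $\Lambda_m$.

Let $\cX$ be the variety of chains of lattices
$$
\Lambda_0 = L_0 \subset L_1 \subset \dots \subset L_n, \qquad \dim L_j/L_{j-1} = 1, \qquad \varpi L_j \subseteq L_{h(j)}.
$$
Here $L_j/L_{j-1}$ is an arbitrary line in $\varpi^{-1}L_{h(j)}/L_{j-1}$. So $\cX$ is a tower of projective bundles, and is smooth and irreducible. The group $\GL_r(\cO)$ acts on $\cX$ and on the line bundle
$$
\cL_\sigma = \bigotimes_{j=1}^n \det(L_j/L_0)^{-\lambda_{\kappa(j)}}.
$$

\begin{Lemma}\label{sections}
There are isomorphisms $\SI_\sigma \cong H^0(\cX,\cL_\sigma)^H$, compatible with products.
\end{Lemma}

\begin{proof}
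Let $\tilde\cX$ be the variety of pairs $(x,\iota)$, where $x \in \frn$ and $\iota : k^n \to \cE/\Lambda_0$ is injective and linear with $\iota x = \varpi\iota$. Setting $L_j/L_0 = \iota\langle e_1,\dots,e_j\rangle$ makes $\tilde\cX$ the principal $B$--bundle of adapted bases over $\cX$. Sections of $\cL_\sigma$ are therefore the regular functions $F$ on $\tilde\cX$ with
$$
F(b^{-1}xb,\iota b) = b_{11}^{\sigma_1}\cdots b_{nn}^{\sigma_n}F(x,\iota).
$$
Each element of $\SI_\sigma$ gives such a function, and it is $H$--invariant.

The linear maps $\iota$ with $\iota x = \varpi\iota$ are the maps $\sum_{m \ge 0}\varpi^{-m}\iota_0x^m$, where $\iota_0 : k^n \to \langle\epsilon_1,\dots,\epsilon_r\rangle$ is arbitrary. Such a map is injective exactly when $\iota_0$ is injective on $\ker x$. So $\tilde\cX$ is open in $\frn \times \Hom(k^n,k^r)$, and its image in $\frn$ is $\frn^\circ = \{x \mid \dim\ker x \le r\}$.

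The map $e_j \mapsto e_{j-r+1}$, where $e_m = 0$ for $m \le 0$, lies in $\frn$. Hence $\dim\ker x < r$ for general $x$. If $D$ is an irreducible hypersurface in $\frn$, then $D + ky$ is dense for some matrix unit $y$. So the general rank on $D$ is at most one less than on $\frn$. Thus $\frn \setminus \frn^\circ$ has codimension at least two.

Now let $F$ be $H$--invariant. It is fixed by a Borel subgroup of $\GL_r(k)$, and hence by $\GL_r(k)$. It is also fixed by $u_0(c)$, which sends $\epsilon_1$ to $\epsilon_1 + c\varpi\epsilon_r$. Since $r \ge 3$, commutators now give all elementary matrices over $k[\varpi]$. So $F$ is fixed by $\SL_r(\cO/\varpi^n)$.

This group is transitive on the embeddings $\iota$ over any $x$ with $\dim\ker x < r$. Indeed, $\cE/\Lambda_0$ is a sum of $r$ copies of the injective hull of the simple $\cO$--module. It is therefore the direct sum of an injective hull of $\iota(k^n)$ and $r - \dim\ker x > 0$ such copies. So two embeddings differ by an automorphism, and its determinant can be corrected on the second summand.

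Hence $F$ depends only on $x$. It is regular on $\frn^\circ$, and so extends to $\frn$.
\end{proof}

A \emph{periodic flag} is a chain of lattices $(F_m)_{m \in \Zz}$ with $\dim F_m/F_{m-1} = 1$ and $\varpi F_m = F_{m-r}$. The Bott--Samelson variety $Z$ consists of the sequences of periodic flags $\Lambda = F^0,F^1,\dots,F^N$ with $F^p_m = F^{p-1}_m$ for $m \not\equiv i_p$. It is a tower of $\mathbb P^1$--bundles on which $H$ acts.

\begin{Lemma}\label{birational}
Setting $L_j = F^{\kappa(j)}_j$ defines a birational $H$--equivariant morphism $Z \to \cX$. Hence $\SI_\sigma \cong H^0(Z,\cL_\sigma)^H$.
\end{Lemma}

\begin{proof}
The $j$th run does not change the lattices with indices $h(j),\dots,j-1$. By induction $F^{\kappa(j)}_m = L_m$ for $h(j) \le m \le j$. So $L_{j-1} \subset L_j \subset F^{\kappa(j)}_{h(j)+r} = \varpi^{-1}L_{h(j)}$, and the morphism is defined.

Let $F$ be the flag reached before the $j$th run. A general choice of $L_j$ is not contained in $F_{h(j)+r-1}$. There is then exactly one way to perform the run and arrive at $L_j$: replace $F_m$ by $L_j + F_{m-1}$ for $m = h(j)+r-1,\dots,j$. This gives a rational inverse. The last claim follows because $Z$ is projective and $\cX$ is normal.
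\end{proof}

\section{Semi-invariants in coordinates}\label{coordinates}

For $A_1,\dots,A_N \in \SL_2(k)$ let $[A_1,\dots,A_N] \in Z$ be the point with $F^p = \phi_{i_1}(A_1)\cdots\phi_{i_p}(A_p)\Lambda$. The points $[\ell(z_1),\dots,\ell(z_N)]$ form an open affine space $Z^\circ \subset Z$. Its complement is the union of prime divisors $D_1,\dots,D_N$, where $D_p$ is the closure of the set of points that first leave this chart at the $p$th stage of the tower.

If $b \in \SL_2(k)$ is upper triangular with upper left entry $\tau$, then $\phi_i(b)$ fixes $\Lambda$ and
\begin{equation}\label{commute}
\phi_i(b)\,\phi_j(\ell(z)) = \phi_j(\ell(\tau^{-c_{ij}}z))\,\phi_i(b) \qquad (j \ne i).
\end{equation}
Fix $p \le N$ and put $\xi = 1/z_p$. Then $b = w(\xi)^{-1}\ell(z_p)$ is upper triangular with $\tau = z_p$. By \eqref{commute}, we obtain the same point of $Z$ if we replace the entries at $p$, at the positions $q \le N$ between $p$ and $p^+$, and at $p^+$ by
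$$
w(\xi), \qquad \ell(z'_q), \qquad w(\xi)^{-1}\ell(z'),
$$
respectively. Here $z'_q = z_qz_p^{-c_{i_pi_q}}$ and $z' = z_p + z_{p^+}$, and the last entry is omitted if $p^+$ is terminal. Letting $\xi$, the $z'_q$, $z'$ and the unchanged coordinates vary freely gives another open affine space in $Z$. We call it the $p$th chart. In it $D_p$ has the equation $\xi = 0$.

Let $\cE_j$ be the $k$-span of the $\epsilon_m$ with $m > j$. Let $\delta_j$ be the section of $\det(L_j/L_0)^{-1}$ given by the determinant of $L_j/L_0 \to \cE/(L_0 + \cE_j) = \langle\epsilon_1,\dots,\epsilon_j\rangle$.

\begin{Lemma}\label{divisor}
The divisor of $\delta_j$ on $Z$ is $D_{\kappa(j)}$.
\end{Lemma}

\begin{proof}
The section vanishes exactly where $L_j \cap \cE_j \ne 0$. The space $\cE_j$ is stabilized by every $\phi_{i'}(\ell(z))$, and also by its conjugate under $\phi_i(w(0))$ if $i \ne i'$. On $Z^\circ$ the lattice $L_j$ is obtained from $\Lambda_j$ by a product of such elements. The same is true on the hyperplane $\xi = 0$ of the $p$th chart if $p \ne \kappa(j)$. For $p < \kappa(j) < p^+$ we use here that $i_p \not\equiv j$, so that $\phi_{i_p}(w(0))$ fixes $\Lambda_j$.

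Thus the divisor of $\delta_j$ is a multiple of $D_{\kappa(j)}$. Both divisors are pulled back from stage $\kappa(j)$ of the tower, where both have degree one on the fibres.
\end{proof}

\begin{Prop}\label{model}
The space $\SI_\sigma$ is isomorphic, compatibly with products, to the space of $f \in k[z_1,\dots,z_N]$ with the following properties.
\begin{enumerate}
\item[\rm(a)] For $p \le N$ and $\nu < 0$, the sum of the terms of $f$ whose exponent $a$ has $g_p(a,\lambda) = \nu$ is divisible by $(z_p + z_{p^+})^{-\nu}$ in $k[z_1,\dots,z_{N+r}]$.
\item[\rm(b)] Every exponent $a$ of $f$ satisfies $\psi^i(a,\lambda) \ge 0$ for all colours $i$.
\item[\rm(c)] Every exponent $a$ of $f$ satisfies {\em (A3)}.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\delta = \prod_j\delta_j^{\lambda_{\kappa(j)}}$. By Lemma \ref{divisor}, the sections of $\cL_\sigma$ on $Z$ are the products $f\delta$, where $f \in k[z_1,\dots,z_N]$ has order at least $-\lambda_p$ along each $D_p$. By Lemma \ref{birational} it suffices to prove three claims.

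\smallskip\noindent
\emph{Claim 1. The product $f\delta$ is regular if and only if {\em (a)} holds.}

Let $f_\nu$ be the part of $f$ with $g_p = \nu$. In the $p$th chart it is $\xi^{\nu-\lambda_p}$ times a polynomial in $z_{p^+}/z_p = \xi z' - 1$ and the coordinates other than $\xi$ and $z'$. Suppose that $f_\nu \ne 0$, and let $(z_p+z_{p^+})^e$ be the highest power dividing it; $e = 0$ if $p^+$ is terminal. Then $f_\nu$ has order $\nu - \lambda_p + e$ in $\xi$. Its leading coefficient is $(z')^e$ times a polynomial in the other coordinates. So there is no cancellation between different $\nu$, and the claim follows.

\smallskip\noindent
\emph{Claim 2. A section $f\delta$ is fixed by all $u_i(c)$ if and only if {\em (b)} holds.}

Fix $i$, and let $p_1 < \dots < p_s$ be the nonterminal positions of colour $i$. If $s = 0$, then $u_i(c)$ acts trivially and $\psi^i = 0$. Otherwise put $\pi_m = z_{p_1} + \dots + z_{p_m}$ and $\rho_m = 1 + c\pi_m$, with $\rho_0 = 1$. We have $u(c)\ell(\pi_m) = \ell(\pi_m/\rho_m)b$, where $b$ is upper triangular with upper left entry $\rho_m$. Together with \eqref{commute}, this shows that $u_i(c)$ maps $z$ to the point $z(c)$ with
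$$
z_{p_m}(c) = \frac{z_{p_m}}{\rho_{m-1}\rho_m}, \qquad z_q(c) = z_q\,\rho_m^{-c_{i i_q}} \quad (i_q \ne i).
$$
In the second formula $m$ is the number of positions of colour $i$ before $q$.

For $c \ne 0$, only the hyperplanes $\rho_m = 0$ are mapped out of $Z^\circ$, and a general point of the $m$th one goes to $D_{p_m}$. By Lemma \ref{divisor}, the pullback of $\delta_j$ is therefore $\rho_m\delta_j$ if $\kappa(j) = p_m$, and $\delta_j$ otherwise. No constant factor appears, as one sees at the fixed point $z = 0$. So the pullback of $f\delta$ is $f_c\delta$, where
$$
f_c = f(z(c))\prod_m\rho_m^{\lambda_{p_m}}.
$$
Since $f\delta$ is a regular section, $f_c$ is a polynomial in $c$. The section is fixed exactly when this polynomial has degree at most zero.

A monomial $z^a$ contributes a rational function of degree $-\psi^i(a,\lambda)$ in $c$. Its leading coefficient is $\prod_m\pi_m^{\lambda_{p_m}}\prod_{q \ne p_1}\tilde z_q^{\,a_q}$, where $\tilde z_q$ is the leading coefficient of $z_q(c)$. We have $\tilde z_{p_m} = \pi_{m-1}^{-1} - \pi_m^{-1}$ for $m \ge 2$. So the $\tilde z_q$ with $q \ne p_1$ generate $k(z_1,\dots,z_N)$ together with $z_{p_1}$, and are algebraically independent. An exponent $a$ is determined by $\psi^i$ and its entries $a_q$ with $q \ne p_1$. So no cancellation occurs, and the degree of $f_c$ is the largest value of $-\psi^i$ on the exponents of $f$.

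\smallskip\noindent
\emph{Claim 3. The product $f\delta$ is fixed by the diagonal matrices if and only if {\em (c)} holds.}

Pullback by $\mathrm{diag}(\tau_1,\dots,\tau_r)$ multiplies $z_p$ by $\tau_{i_p+1}/\tau_{i_p}$ and $\delta_j$ by $\tau_1\cdots\tau_j$, with indices modulo $r$. The exponent of $\tau_i$ in the factor for $z^a\delta$ is the difference of the two sides of (A3).
\end{proof}

\section{A basis of semi-invariants}\label{basis}

We define a seed $\bs$ with mutable variables $X_p$ for $p \le N$, frozen variables $\zeta_q$ for $q \le N+r$, and frozen variables $\eta_i$ for the colours $i$. For $a \in \Zz^{N+r}$ and $\lambda \in \Zz^N$ put
$$
v(a,\lambda) = \prod_q\zeta_q^{a_q}\prod_pX_p^{g_p(a,\lambda)}\prod_i\eta_i^{\psi^i(a,\lambda)}, \qquad Y_{X_p} = v(\be_p - \be_{p^+},0).
$$
The map $v$ is an injective homomorphism, so $\bs$ has full rank. The matrix $(\ord_{X_p}Y_{X_q})$ is skew-symmetric. For $p < q$ its entry is $-1$ if $q = p^+$, is $-c_{i_pi_q}$ if $q < p^+ < q^+$, and is zero otherwise.

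Up to reversal of all arrows, this is the mutable part of the quiver attached to the extended word in \cite{BFZ,SW}. Shen and Weng proved, for every word, reduced or not, that this quiver has a green-to-red sequence \cite[Thm.\ 1.3 and \S 4]{SW}. So Theorem \ref{theta} provides elements $\vartheta(a,\lambda) = \vartheta_{v(a,\lambda)}$. We now compute their orders in the frozen variables.

\begin{Lemma}\label{eta}
Each $\eta_i$ has an optimized seed, and $\ord_{\eta_i}\vartheta(a,\lambda) = \min_{i_q = i}\psi_q(a,\lambda)$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{sweep} to the variables $X_p$ of colour $i$, in increasing order, with $W = \eta_i$. Then $\gamma_1 = \dots = \gamma_s = 1$, so $\ord_{\eta_i}Y'_m \ge 0$. By \eqref{partial},
$$
\ord_{\eta_i}\mu v(a,\lambda) = \min_{i_q = i}\psi_q(a,\lambda).
$$
If $p$ has another colour, then $\psi_q(\be_p - \be_{p^+},0)$ is $-c_{ii_p} \ge 0$ for $p < q < p^+$, and zero otherwise. So $\mu\bs$ is optimized for $\eta_i$, and Lemma \ref{expansion} gives the formula.
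\end{proof}

\begin{Lemma}\label{zeta}
Each $\zeta_p$ has an optimized seed, and $\ord_{\zeta_p}\vartheta(a,\lambda) = \beta_p(a,\lambda)$.
\end{Lemma}

\begin{proof}
We construct seeds $\bs = \bs_1,\bs_2,\dots,\bs_{N+r}$. In $\bs_p$ some of the mutable variables carry the labels $q$ with $p \le q \le N$. A monomial of $\bs_p$ then has \emph{coordinates} $(a,\lambda)$ on the positions $\ge p$. They are defined by requiring that $a_q$ is the exponent of $\zeta_q$ and that $g_q(a,\lambda)$ is the exponent of the variable labelled $q$. The seeds will have the following properties.
\begin{enumerate}
\item[(i)] For the variable labelled $q$, the monomial $Y$ has coordinates $(\be_q - \be_{q^+},0)$. Every other $Y$ has coordinates $(0,0)$, or $(\be_q,0)$ with $q$ terminal.
\item[(ii)] The passage from $\bs_p$ to $\bs_{p+1}$ acts on coordinates by the reduction of Definition \ref{reduction}.
\end{enumerate}
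By (i) the seed $\bs_p$ is optimized for $\zeta_p$. The formula then follows from (ii) and Lemma \ref{expansion}.

Property (i) holds for $\bs_1$. Suppose that it holds for $\bs_p$, and let $p = p_1 < \dots < p_{s+1}$ be the positions $\ge p$ of colour $i_p$. We obtain $\bs_{p+1}$ by applying Lemma \ref{sweep} to the variables labelled $p_1,\dots,p_s$. For $m < s$ the new variable $X'_m$ receives the label $p_{m+1}$, and $X'_s$ is left unlabelled. Labels of other colours are kept.

Let $W$ be a variable $\zeta_q$ with $q > p$, or a labelled variable of another colour. Its exponent is a linear form in the coordinates that does not involve $a_p$. So $\gamma_m$ is the value of this form at $(\be_{p_{m+1}},0)$, which is $0$ or $1$. By Lemma \ref{sweep}, the exponent of $W$ changes exactly as it does under the reduction. For $m < s$, the exponent of $X'_m$ is
$$
-\nu_m + \max(\nu_{m+1},0) = g_{p_{m+1}} - \min(\nu_m,0) - \min(\nu_{m+1},0).
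$$
This is the value of $g_{p_{m+1}}$ after the reduction. So (ii) holds.

By the second line of formulas in Lemma \ref{sweep}, $Y'_m$ has coordinates $(\be_{p_{m+1}} - \be_{p_{m+2}},0)$ for $m < s$, and $Y'_s$ has coordinates $(\be_{p_{s+1}},0)$. The remaining $Y$'s transform by (ii). For $(\be_q - \be_{q^+},0)$ and $(\be_q,0)$ with $q$ of another colour, all the sums $g_{p_1} + \dots + g_{p_m}$ are nonnegative, so these coordinates do not change. The coordinates $(\be_{p_{s+1}},0)$ become $(0,0)$. So (i) holds for $\bs_{p+1}$.
\end{proof}

\begin{Lemma}\label{inequalities}
A pair $(a,\sigma) \in \Zz^N \times \Zz^n$ is admissible if and only if it satisfies {\em (A3)} and
\begin{equation}\label{cone}
\beta_q(a,\lambda) \ge 0, \qquad \psi_q(a,\lambda) \ge 0 \qquad (1 \le q \le N+r).
\end{equation}
Each $\beta_q$ is the minimum of finitely many integral linear forms.
\end{Lemma}

\begin{proof}
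If (A1) holds, then the terminal entries stay zero under all reductions, and all $\beta_q$ are nonnegative. Conversely suppose that all $\beta_q \ge 0$. Reductions never raise an entry, so all entries stay nonnegative and the terminal ones stay zero. Consider $o_q = g_q + a_{q^+}$ after $p-1$ reductions. It is nonnegative if $g_q \ge 0$. Suppose that $g_q < 0$, and work in the seed $\bs_p$, where $\vartheta(a,\lambda)$ is pointed at some monomial $v$. By the proof of Lemma \ref{expansion} it contains the term $vY^{-g_q}$, where $Y$ belongs to the variable labelled $q$. The exponent of $\zeta_{q^+}$ in this term is $o_q$. So $o_q \ge \beta_{q^+} \ge 0$ by Lemma \ref{zeta}, and (A1) holds.

Given (A1), $\psi_q$ counts the closing brackets of colour $i_q$ after position $q$, minus the opening ones at or after $q$. So (A2) says that all $\psi_q \ge 0$.

The product $\vartheta_v\vartheta_{v'}$ is pointed at $vv'$ in $\bs$, so $\vartheta_{vv'}$ occurs in its expansion. By Lemmas \ref{expansion} and \ref{zeta}, $\beta_q$ is superadditive on lattice points. It is continuous, positively homogeneous and piecewise linear with finitely many integral pieces. Hence it is concave, and is the minimum of its pieces.
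\end{proof}

\begin{Thm}\label{thmbasis}
Identify $\SI_\sigma$ with the space of polynomials in Proposition \ref{model}, and embed it in $R_\bs$ by $z^a \mapsto v(a,\lambda)$. Then the $\vartheta(a,\lambda)$ with $(a,\sigma)$ admissible form a basis of $\SI_\sigma$. The lexicographically smallest exponent of $\vartheta(a,\lambda)$ is $a$.
\end{Thm}

\begin{proof}
Multiplication by $Y_{X_p}$ corresponds to multiplication by $z_p/z_{p^+}$. It raises an exponent lexicographically, preserves the sum of the entries of each colour, and never raises a terminal entry. This proves the last claim. By \eqref{adjacent}, condition (a) of Proposition \ref{model} says that $f \in \cU$. Condition (b) says that $\ord_{\eta_i}f \ge 0$ for all $i$.

Let $(a,\sigma)$ be admissible. By Lemmas \ref{zeta} and \ref{inequalities}, all exponents of $\vartheta(a,\lambda)$ are nonnegative. Their terminal entries are therefore zero, and they satisfy (c). Condition (a) holds by Theorem \ref{theta}, and (b) by Lemma \ref{eta}. So $\vartheta(a,\lambda) \in \SI_\sigma$. These elements are linearly independent, so there are only finitely many of them.

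Conversely let $f \in \SI_\sigma$, and suppose that $\vartheta_v$ occurs in its expansion. Then $v = v(a,\lambda)$, where $a$ is an exponent of $f$ plus a sum of vectors $\be_p - \be_{p^+}$. In particular the terminal entries of $a$ are at most zero. The element $f$ has nonnegative order in every frozen variable. So Lemmas \ref{expansion}, \ref{eta} and \ref{zeta} give \eqref{cone}. Since $a_q \ge \beta_q \ge 0$, the terminal entries are zero, and (A3) follows from (c). Thus $(a,\sigma)$ is admissible, and the expansion of $f$ is a finite combination of the stated elements.
\end{proof}

\section{The codimension of a maximal $P$--orbit}\label{codim}

Write $C = C(P;\frn)$. Consider the real pairs $(a,\sigma)$ that satisfy \eqref{cone} and (A3), with $\sigma$ constant on the blocks of $P$. By Lemma \ref{inequalities} they form a rational polyhedral cone, whose lattice points are the admissible pairs with $\sigma$ a weight of $P$. So this cone is $C$. By Gordan's lemma its monoid $\Gamma$ of lattice points is finitely generated.

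Let $S$ be the sum of the spaces $\SI_\sigma$ over the weights $\sigma$ of $P$. These weights are the restrictions of the characters of $P$. Since $P/B$ is complete, $S$ is the algebra spanned by the semi-invariants of $P$.

\begin{Lemma}\label{dimension}
The algebra $S$ is finitely generated, of Krull dimension $\dim C$.
\end{Lemma}

\begin{proof}
Assign to a nonzero $f \in \SI_\sigma$ the pair $(a,\sigma)$, where $a$ is its lexicographically smallest exponent. This assignment is additive on products, and its image is $\Gamma$ by Theorem \ref{thmbasis}. Choose basis elements corresponding to generators of $\Gamma$. The smallest term of any $f \in \SI_\sigma$ can be cancelled by a scalar multiple of a product of these. Repeating this step terminates, as only finitely many $a$ occur for each $\sigma$. So the chosen elements generate $S$.

For the positive grading by $\sum_j j\sigma_j$, the algebras $S$ and $k[\Gamma]$ have the same Hilbert series. Hence they have the same dimension, which is $\dim C$.
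\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
The basis is given by Theorem \ref{thmbasis}. For the group $B$ we have $S = k[\frn]^U$, so this algebra is finitely generated. A commutative algebra with a rational action of a connected reductive group is finitely generated if its invariants under a maximal unipotent subgroup are \cite[Thm.\ 16.2]{Gro}. We apply this to a Levi subgroup of $P$ acting on $k[\frn]^{P_u}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Rosenlicht's theorem, $\cd(P;\frn)$ is the transcendence degree of $k(\frn)^P$. The ring $k[\frn]$ is factorial and its units are constant. So an invariant rational function, written in lowest terms, is a quotient of two semi-invariants of the same weight. The fraction field of $S$ is purely transcendental over the field of such quotients. Its degree is the rank of the lattice generated by the weights that occur, which is $\dim\wt C$. Now Lemma \ref{dimension} gives (2).

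In particular, a dense orbit exists if and only if $\wt$ is injective on the linear span of $C$. As $C$ is rational, this is equivalent to injectivity on $\Gamma$. This proves (1).

The cone $C$ does not depend on $k$. To compute with it take $r = n+2$, so that $N \le n(n+1)$. A linear piece of a single reduction has integer coefficients of size $O(N)$. So the linear pieces of the $\beta_q$ have bit length polynomial in $n$. We can test whether a rational point lies in $C$ by carrying out the reductions. If the point violates one of the linear conditions, that condition separates it from $C$. Suppose instead that some $\beta_q$ is negative there. Perturb the point by $(\epsilon,\epsilon^2,\dots)$, with $\epsilon$ a positive infinitesimal, and record the branch taken in each minimum and maximum. This yields a linear piece of $\beta_q$ that is negative at the point. By concavity it is nonnegative on $C$.

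So the separation problem for $C$ is solvable in polynomial time. For a polyhedron defined by inequalities of polynomial bit length, this suffices to compute its affine hull in deterministic polynomial time \cite[Thm.\ 6.4.9 and \S 6.5]{GLS}. The linear span of $C$ determines both dimensions in (2). This proves (3).
\end{proof}

\begin{Rem}\label{flags}
Let $Q$ be the parabolic subgroup with $m$ blocks of size $b$, and let $\frn$ be the Lie algebra of $Q_u$. A parabolic subgroup $P \subseteq Q$ amounts to parabolic subgroups $P_1,\dots,P_m$ of $\GL_b(k)$. The matrix with identity blocks just above the diagonal has a dense $Q$--orbit, and its stabilizer maps onto the diagonal subgroup of $\GL_b(k)^m$. So $\cd(P;\frn)$ is the least codimension of a $\GL_b(k)$--orbit in $\prod_j\GL_b(k)/P_j$.
\end{Rem}

\section{Multiples of a dimension vector}\label{multiples}

Fix $t$ and a nondecreasing function $\bar h$ on $\{1,\dots,t\}$ with $0 \le \bar h(i) < i$. Consider flags $0 = V_0 \subseteq \dots \subseteq V_t$ and $0 = V'_0 \subseteq \dots \subseteq V'_t$ whose successive quotients have dimension vectors $d$ and $d'$. Let $\frp(d,d')$ be the space of linear maps $f$ with $fV_i \subseteq V'_i$ for all $i$, and $\frn(d,d')$ the space of those with $fV_i \subseteq V'_{\bar h(i)}$. Put $\frp(d) = \frp(d,d)$ and $\frn(d) = \frn(d,d)$. Let $P(d)$ be the unit group of $\frp(d)$, and write $\cd(d) = \cd(P(d);\frn(d))$.

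For $x \in \frn(d)$ and $y \in \frn(d')$ let $\hom(x,y)$ and $\ext(x,y)$ be the dimensions of the kernel and cokernel of
$$
\frp(d,d') \longrightarrow \frn(d,d'), \qquad f \longmapsto fx - yf.
$$
Let $\hom(d,d')$ and $\ext(d,d')$ be their least values. The orbit of $x$ has codimension $\ext(x,x)$. For $\bar h(i) = \max(i-l-1,0)$, the elements $x$ and $y$ define $\Delta$-good $\cA_{t,l}$--modules, and the kernel and cokernel are the spaces $\Hom$ and $\Ext^1$ between them; compare \cite{BH} and \cite[Thm.\ 3.1]{GH}. So Theorem \ref{main} gives the least dimension of $\Ext^1(M,M)$ for every $l$ and every $\Delta$-dimension vector.

The first part of the next theorem is the analogue of a well-known consequence of Schofield's work on quivers without relations \cite{Sc}.

\begin{Thm}\label{saturation}
Let $m$ and $m'$ be positive integers.\\
{\em (1)} $\ext(md,m'd') = mm'\ext(d,d')$.\\
{\em (2)} With $\varepsilon = \ext(d,d)$ we have
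$$
m^2\varepsilon \le \cd(md) \le m(m-1)\varepsilon + m\cd(d).
$$
If $\varepsilon = 0$, then $\cd(md) = m\cd(d)$.
\end{Thm}

\begin{proof}
(1) As $\hom - \ext$ is bilinear in $(d,d')$, we may work with $\hom$. By the Bruhat decomposition of rectangular matrices, $P(d) \times P(d')$ has finitely many orbits $O$ on $\frp(d,d')$. The stabilizers are unit groups of algebras, so the orbit maps are separable. Let $\cH$ be the variety of triples $(x,y,f)$ with $fx = yf$, and let $\cH_O$ be the part with $f \in O$. This is the kernel of a map of constant rank between vector bundles on $O$. So it is smooth, and its tangent space at $(x,y,f)$ is
\begin{equation}\label{tangent}
\{(\dot x,\dot y,\dot f) \mid \dot f \in \frp(d')f + f\frp(d),\ \ \dot fx - y\dot f = \dot yf - f\dot x\}.
\end{equation}

Over the open set of pairs $(x,y)$ where $\hom(x,y)$ is least, $\cH$ is a vector bundle. A nonempty open subset of this bundle lies in a single $\cH_O$, and is open in it. At a point $(x,y,f)$ of this subset, the space \eqref{tangent} maps onto $\frn(d) \oplus \frn(d')$ with kernel of dimension $\hom(d,d')$.

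Now take the direct sum of $m$ copies of $(x,y,f)$, and the corresponding smooth variety $\cH_{O'}$ for $(md,md')$. The space \eqref{tangent} and its projection are tensored with the $m \times m$ matrices. So $\cH_{O'} \to \frn(md) \times \frn(md')$ is smooth at this point, of relative dimension $m^2\hom(d,d')$. Hence $\hom(md,md') \ge m^2\hom(d,d')$ for all $m$. Direct sums give inequalities in the other direction, and so
$$
(mm')^2\hom(d,d') \le \hom(mm'd,mm'd') \le mm'\hom(md,m'd') \le (mm')^2\hom(d,d').
$$
Equality holds throughout.

(2) We have $\cd(md) \ge \ext(md,md) = m^2\varepsilon$. The orbit of the direct sum of a general $m$-tuple in $\frn(d)$ has codimension $m(m-1)\varepsilon + m\cd(d)$, which gives the upper bound. If $\varepsilon = 0$, then the action map $P(md) \times \frn(d)^m \to \frn(md)$ has surjective differential at a general point. So a general element of $\frn(md)$ is conjugate to such a direct sum, and the upper bound is attained.
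\end{proof}

Thus, as for quivers, $\cd(md)$ is identically zero, is linear in $m$, or grows quadratically. The coefficient $\varepsilon$ equals $\lfloor\cd(md)/m^2\rfloor$ for any $m > \cd(d)$. By Theorem \ref{main}, it too is independent of $k$ and computable in polynomial time.

\end{document}
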